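# Colored Flags and the Classification of Groups with Two-Ended Splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cashen and Martin classified a class of one-ended groups up to quasi-isometry in terms of the factors of their JSJ decompositions. The class consists of the finitely presented groups whose cylinder stabilizers are two-ended and whose factors are hanging or relatively rigid. They also classified one-ended hyperbolic groups up to homeomorphism of the boundary. We give a short proof of both theorems. One coloring of the oriented peripheral lines replaces the case analysis on orientations, and the flexibility of hanging factors is proved by a back-and-forth argument in a planar tree.

## 1 Introduction

Gromov's problem of classifying groups up to quasi-isometry [Gro] can be attacked by cutting a group along small subgroups and asking how much of its geometry is carried by the pieces. For cuts along finite subgroups, the pieces carry all of it. Papasoglu and Whyte [PW] showed that a finitely presented group with infinitely many ends is determined up to quasi-isometry by the set of quasi-isometry types of its one-ended factors. Martin and Świątkowski [MS] proved the corresponding statement for boundaries of hyperbolic groups.

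For cuts along two-ended subgroups, the pieces interact. The JSJ decomposition is preserved by quasi-isometries [Pap] and by boundary homeomorphisms [Bow], but it also matters in which direction and at what rate the pieces are glued. Cashen and Martin [CM] record this information in a decoration of the JSJ tree of cylinders, refine the decoration until it stabilizes, and prove that the result is a complete invariant. Their two theorems, [CM, Theorems 7.1 and 8.5], are Theorems 6.1 and 7.4 below. We reprove them from the results of Papasoglu and Bowditch, using nothing that is proved in [CM]. There are three simplifications.

The first is to color oriented lines instead of lines. A *flag* is an edge of the tree together with a direction along its stabilizer. To build a map between two groups, we need only a coloring in which flags of equal color look alike from both ends of their edges. The map is then built by an induction with no cases. It follows that the refinement process computes the orbits of the full symmetry group. The conditions of the theorems are therefore necessary, whatever choices were made during refinement.

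The second is to reduce the metric problem to one qualitative statement about a single vertex. A color-preserving map of a vertex space can be replaced by one that is isometric, up to bounded error, along every peripheral line. Cocompactness then supplies uniform constants.

The third concerns hanging vertices, where the real work lies. We subdivide two planar trees simultaneously. If the colors exposed in them spell the words $w$ and $w'$, then boundedly many further subdivisions make both spell $ww'$. Iterating this move gives the required map.

### 1.1 Earlier work

The invariants and the stretch factors are due to Cashen and Martin. So is the plan of extending a map vertex by vertex, using finitely many building blocks adjusted by edge groups. Our matchings are a form of the bisimilarity of Behrstock and Neumann [BN] and of the degree refinement of graphs [Lei]. Shepherd and Woodhouse [SW] color oriented lines by their orbits under the quasi-isometry group, in order to construct finite covers.

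The closest predecessor of Proposition 7.1 is [BN, Theorem 1.3], which gives maps that are biLipschitz on the boundary lines. The sharper control needed here is stated in [CM, Proposition 8.1], with a sketch of proof. Our argument borrows Cantor's back-and-forth method and the paired subdivisions familiar from Thompson's groups. Lemma 2.3 views the boundary as a tree of compacta, as in [HS]. For related classifications in particular families see [Mal, DT, Ed, HL].

### 1.2 A convention

As is usual [HMS], we require a quasi-isometry of pairs to take each peripheral line to within a *uniform* distance of a peripheral line, and we count this distance among its constants. The definition printed in [CM] asks only for finite distance. However, the gluing criterion on which their proof rests [CM, §2.6] needs the uniform bound, and every restriction of a quasi-isometry of the groups satisfies it. We therefore take it to be the intended meaning.

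The two definitions coincide when the lines are Morse, in particular for hyperbolic factors. Where they differ, we claim Theorem 7.4 only for the uniform one. The boundary theorem is unaffected.

## 2 Preliminaries

### 2.1 Coarse geometry

A *$C$-quasi-isometry* has multiplicative and additive constants $C$ and has $C$-dense image. It is a *$C$-coarse isometry* if the multiplicative constant can be taken to be $1$. We write $\phi^{-1}$ for a coarse inverse. We use three standard facts, each with bounds that depend only on the given data:

- A coarse equivalence of geodesic spaces is a quasi-isometry.
- A quasi-isometry of $\mathbb R$ is coarsely monotone.
- A coarse isometry of $\mathbb R$ is close to an isometry.

A *pair* is a geodesic space with a family of subsets, called *lines*, at infinite Hausdorff distance from one another. A *relative $C$-quasi-isometry* of pairs is a $C$-quasi-isometry that induces a bijection of lines, taking each line to within Hausdorff distance $C$ of its partner. Relative $C$-coarse isometries are defined in the same way.

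### 2.2 The JSJ tree of cylinders

Throughout, $G$ is a finitely presented one-ended group with a non-trivial JSJ decomposition over two-ended subgroups and with two-ended cylinder stabilizers. The last condition is automatic if $G$ is hyperbolic. A second such group is denoted $G'$, and the objects attached to it carry primes.

Let $T$ be the JSJ tree of cylinders [GL]. It is bipartite, and $G$ has finitely many orbits of edges. The vertices $c$ in one part are *cylinders*. Their stabilizers are two-ended and pairwise non-commensurable. The vertices $v$ in the other part are *non-elementary*. Their stabilizers are finitely generated and not virtually cyclic. The stabilizer of an edge $e=(c,v)$ has finite index in $G_c$. Thus $c$ has finite valence and $v$ has infinite valence.

Choose, equivariantly, a Cayley graph $X_v$ of each $G_v$, and a copy $X_c$ of $\mathbb R$ on which $G_c$ acts properly and cocompactly by isometries. For one edge $(c,v)$ in each orbit, join a point of $X_c$ to a vertex of $X_v$ by a unit interval, and add all translates of these *rungs*. The group $G$ acts properly and cocompactly on the resulting geodesic space $X$, so $G$ is quasi-isometric to $X$.

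For $e=(c,v)$, let $\alpha_e\colon X_c\to X_v$ send a point to the other end of a nearest rung over $e$. These maps are uniform coarse embeddings, and they are equivariant up to uniformly bounded error. The lines $L_e=\alpha_e(X_c)$ make $X_v$ a pair. Distinct lines have stabilizers with finite intersection, so their $r$-neighborhoods have bounded intersection for every $r$.

The vertex $v$ is *hanging* if $X_v$ is relatively quasi-isometric to the universal cover of a pair of pants, whose lines are its boundary components. Otherwise $v$ is *rigid*.

### 2.3 Local and global maps

We treat two settings at once.

- In the *quasi-isometry setting*, a *global map* is a quasi-isometry $X\to X'$. A *local map* from $v$ to $v'$ is a relative quasi-isometry $X_v\to X'_{v'}$.
- In the *boundary setting*, the groups are hyperbolic and a global map is a homeomorphism $\partial X\to\partial X'$. A local map is a homeomorphism $\partial X_v\to\partial X'_{v'}$ that induces a bijection between the endpoint pairs of lines.

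We allow $G'=G$, and write $\operatorname{Map}(G)$ for the group of global self-maps, taken up to bounded distance in the first setting.

A *flag* is a pair $(e,\varepsilon)$, where $e=(c,v)$ is an edge and $\varepsilon$ is an end of $X_c$. Its *opposite* is $(e,-\varepsilon)$. Two flags are *parallel* if they have the same cylinder and the same end. A local map induces a bijection from the flags at $v$ to the flags at $v'$, and this bijection respects opposites.

**Theorem 2.1** (Papasoglu [Pap, Theorem 7.1]; Bowditch [Bow]). *A global map $\phi$ induces a unique isomorphism $\chi\colon T\to T'$, preserving the types cylinder, hanging and rigid, with the following property. In the quasi-isometry setting, $\phi(X_t)$ is uniformly Hausdorff close to $X'_{\chi t}$ for all vertices $t$. In the boundary setting, $\phi(\partial X_t)=\partial X'_{\chi t}$.*

Papasoglu's statement concerns the vertex and edge cosets of a JSJ tree. The form above follows because each $X_t$ is uniformly close to such a coset, and because $c$ is adjacent to $v$ exactly when $X_c$ lies in a bounded neighborhood of $X_v$. See also [SW, Theorem 2.8].

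A global map therefore acts on flags and restricts to local maps. In the quasi-isometry setting, its restrictions $\phi_t\colon X_t\to X'_{\chi t}$, obtained by closest point projection, are $C$-quasi-isometries for a single $C$ and satisfy

$$d\big(\phi_v\alpha_e(x),\,\alpha_{\chi e}\phi_c(x)\big)\le C\qquad\text{for all }e=(c,v)\text{ and }x\in X_c.\tag{$*$}$$

### 2.4 Trees of maps

Let $\chi\colon T\to T'$ be an isomorphism.

**Lemma 2.2.** *A family of $C$-quasi-isometries $\phi_t\colon X_t\to X'_{\chi t}$ satisfying $(*)$ defines a quasi-isometry $X\to X'$.*

*Proof.* By $(*)$, the two ends of a rung have uniformly close images. A geodesic of length $\ell$ between points of vertex spaces consists of at most $\ell$ rungs and at most $\ell+1$ segments in vertex spaces. So the union of the $\phi_t$ is coarsely Lipschitz. The maps $\phi_t^{-1}$ satisfy the same hypotheses with a larger constant, and their union is a coarse inverse. ∎

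In the boundary setting we use the standard description of $\partial X$; see [Bow, Propositions 1.2 and 1.3] and [CaM, §2.1]. The spaces $X_t$ are uniformly quasiconvex. The set $\partial X$ is the disjoint union of $\bigcup_t\partial X_t$ and a copy of $\partial T$. The only identifications among the $\partial X_t$ come from the inclusions $\partial X_c\subset\partial X_v$ for adjacent $c$ and $v$.

Fix a base vertex. For an edge $e$, let $H_e$ be the union of the sets $\partial X_t$ and the ends of $T$ that lie beyond $e$. It is the limit set of the part of $X$ beyond $e$, so it is closed. These parts are uniformly quasiconvex, and only finitely many of them meet a given ball. Hence, in a visual metric, only finitely many $H_e$ have diameter above any given positive number.

**Lemma 2.3.** *Let $\phi_t\colon\partial X_t\to\partial X'_{\chi t}$ be homeomorphisms such that $\phi_v$ extends $\phi_c$ whenever $c$ and $v$ are adjacent. Then the $\phi_t$ extend to a homeomorphism $\partial X\to\partial X'$.*

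*Proof.* Together with $\partial\chi$, the $\phi_t$ define a bijection $\phi$. If the base vertices correspond, then $\phi(H_e)=H'_{\chi e}$. By compactness, it suffices to prove that $\phi$ is continuous.

Suppose that $x_n\to x$ but $d(\phi x_n,\phi x)>2\eta>0$ for all $n$. Choose a finite subtree $F$ containing the base vertex such that $\operatorname{diam}H'_{\chi e}<\eta$ for all edges $e$ outside $F$. After passing to a subsequence, one of the following holds.

1. All $x_n$ lie in one $\partial X_t$. This contradicts the continuity of $\phi_t$.
2. All $x_n$ lie in one $H_e$, with $e$ outside $F$. Then $x\in H_e$, so $d(\phi x_n,\phi x)<\eta$, a contradiction.
3. We have $x_n\in H_{e_n}$ for distinct edges $e_n$ that leave $F$ at one vertex $t$. Choose $y_n\in H_{e_n}\cap\partial X_t$. Then $y_n\to x$, so $\phi y_n\to\phi x$. Since $d(\phi x_n,\phi y_n)<\eta$, this is again a contradiction. ∎

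## 3 Decorated trees and structure invariants

This section sets out the invariants of [CM].

The *cells* of $T$ are its vertices and edges, and an edge is *adjacent* to its two endpoints. A *decoration* $\delta$ is a $G$-invariant map from cells to a set of *ornaments*. Let $n(s,o)\in\{0,1,\dots,\infty\}$ be the number of cells adjacent to $s$ that have ornament $o$.

A *partial orientation* $\zeta$ chooses an end of $X_c$ for some of the cylinders $c$ and for some of the edges $(c,v)$. Put $\operatorname{sgn}(e,\varepsilon)=1$ if $\zeta(e)=\varepsilon$, put $\operatorname{sgn}(e,\varepsilon)=-1$ if $\zeta(e)=-\varepsilon$, and put $\operatorname{sgn}(e,\varepsilon)=0$ if $e$ is unoriented. For an end $\varepsilon$ of $X_c$, define

$$\Omega_{c,\varepsilon}(o)=\sum_{e\ni c,\ \delta(e)=o}\operatorname{sgn}(e,\varepsilon).$$

The *imbalance* $\Omega_c$ is this function taken up to an overall sign.

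A local map between vertices of $T$ is *admissible* if it preserves $\delta$ and $\zeta$ on edges. It *reverses* $e$ if it exchanges the two flags of $e$. (In [CM], reversibility is phrased in terms of an infinite dihedral group stabilizing the line.)

Start with no orientations and with an *initial decoration* $\delta_0$. We assume that $\delta_0$ distinguishes edges, cylinders and non-elementary vertices, and that it is preserved by all global maps. There are three ways to refine a pair $(\delta,\zeta)$. To *separate* two cells means to refine $\delta$ so that they have different ornaments.

- *Neighbor refinement* separates cells with different functions $n(s,\cdot)$.
- *Vertex refinement* separates two non-elementary vertices, or two edges, unless an admissible map takes one to the other. Then it considers each new class of unoriented edges that no admissible map reverses. It orients one edge of the class and transports this orientation to the others by admissible maps.
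- *Cylinder refinement* first separates oriented edges from unoriented ones. It orients the unoriented cylinders of non-zero imbalance, so that those with equal imbalance receive equal functions $\Omega_{c,\zeta(c)}$. It gives each unoriented edge at an oriented cylinder the orientation of that cylinder. Finally it separates edges by $\sigma(e)=\operatorname{sgn}(e,\zeta(c))$, where $\sigma(e)=0$ if the cylinder $c$ of $e$ is unoriented.

**Lemma 3.1.** *After finitely many refinements one reaches a pair $(\delta,\zeta)$ that no refinement changes. This* stable pair *is $\operatorname{Map}(G)$-invariant and has the following properties.*

- **(S1)** *The ornament $\delta(s)$ determines $\delta_0(s)$ and $n(s,\cdot)$.*
- **(S2)** *If two edges have the same ornament, then an admissible map takes one to the other. Every unoriented edge is reversed by an admissible map.*
- **(S3)** *The ornament $\delta(c)$ determines $\Omega_c$. If $\Omega_c\ne0$, then $|\Omega_c(o)|=n(c,o)$ for all $o$.*

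*Proof.* Suppose that $(\delta,\zeta)$ is invariant. Then elements of $\operatorname{Map}(G)$ preserve the functions $n(s,\cdot)$ and $\Omega_{c,\varepsilon}$, and they restrict to admissible maps. New orientations are invariant: that of a cylinder is singled out by the function $\Omega_{c,\varepsilon}\neq\Omega_{c,-\varepsilon}$, while that of an edge either comes from its cylinder or is preserved by all admissible maps. So no refinement separates cells in one orbit, and invariance follows by induction. The process stops because $G$ has finitely many orbits of cells.

Properties (S1) and (S2) restate stability under the first two refinements. Stability under the third makes $\sigma$ a function of the ornament. If $c$ is oriented, then $\sigma=\pm1$ on its edges. If not, then $\sigma=0$ on its edges and $\Omega_c=0$. In both cases $\Omega_c$ is the class of the function $o\mapsto\sigma(o)n(c,o)$, which gives (S3). ∎

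By (S1) we may write $n(o,p)$ for ornaments $o$ and $p$. This matrix is the *structure invariant*.

**Definition 3.2.** Stable pairs $(\delta,\zeta)$ for $G$ and $(\delta',\zeta')$ for $G'$ *agree* if there are a bijection $\beta\colon\operatorname{Im}\delta\to\operatorname{Im}\delta'$ and signs $\xi\colon\operatorname{Im}\delta\to\{\pm1\}$ satisfying the conditions below. Here $\xi\zeta$ denotes $\zeta$ reversed on the cells whose ornament has sign $-1$.

1. The ornaments $o$ and $\beta o$ refine the same initial ornament, for every $o$.
2. The structure invariants coincide: $n(o,p)=n'(\beta o,\beta p)$ for all $o$ and $p$.
3. For each ornament $o$ of non-elementary vertices, there are $v$ and $v'$ with ornaments $o$ and $\beta o$, and a local map from $v$ to $v'$ that carries $\beta\delta$ to $\delta'$ and $\xi\zeta$ to $\zeta'$ on edges.
4. For each ornament $o$ of cylinders, there are $c$ and $c'$ with ornaments $o$ and $\beta o$ such that the imbalance of $c$ with respect to $\xi\zeta$ is $\Omega'_{c'}\circ\beta$.

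## 4 Stretch factors

This section concerns the quasi-isometry setting.

**Definition 4.1** ([CM]). A vertex $v$ is *relatively quasi-isometrically rigid* if there is a relative quasi-isometry $\mu$ from $X_v$ to a proper pair $Z$, called a *rigid model*, with two properties.

- **(R1)** For some $C$, every relative quasi-isometry of $Z$ is at finite distance from a relative $C$-coarse isometry.
- **(R2)** For each infinite order element $z$ of an incident edge group, there is $\ell_v(z)>0$ with $d(\mu(z^i),\mu(z^j))=\ell_v(z)|i-j|+O(1)$.

In the quasi-isometry setting we assume from now on that every rigid vertex of $T$ and $T'$ has this property. We fix one rigid model for each relative quasi-isometry type that occurs.

**Lemma 4.2.** *Let $v$ be rigid, and let $\mu\colon X_v\to Z$ be any relative quasi-isometry to the model of its type. There are numbers $\lambda_e>0$, independent of $\mu$, such that*

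$$d(\mu\alpha_e(x),\mu\alpha_e(y))=\lambda_e|x-y|+O(1),$$

*with an error that is uniform over the edges $e$ at $v$.*

*Proof.* We first show that the maps $\mu g\mu^{-1}$, for $g\in G_v$, are coarse isometries with a common constant. Let $h$ be the $C$-coarse isometry that (R1) associates to $\mu g\mu^{-1}$. Then $f=g^{-1}\mu^{-1}h\mu$ is a relative quasi-isometry of $X_v$ that fixes every line, and its constant is independent of $g$.

Fix two distinct lines $L_1$ and $L_2$. Every $x\in X_v$ is uniformly close to both $kL_1$ and $kL_2$ for some $k\in G_v$, and hence so is $f(x)$. Neighborhoods of $L_1$ and $L_2$ have bounded intersection, so $d(x,f(x))$ is bounded independently of $x$ and $g$. Thus $\mu g\mu^{-1}$ is uniformly close to $h$.

It now suffices to treat one edge $e$ from each of the finitely many $G_v$-orbits. By (R2), each line of $Z$ is at finite distance from a copy of $\mathbb R$ embedded with bounded additive error. Let $p(x)$ be the coordinate of $\mu\alpha_e(x)$ along such a copy. The translations in $G_e$ act coboundedly on $X_c$ and by uniform coarse isometries on $Z$. Since $p$ is coarsely monotone, it follows that

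$$p(x+y)-p(x)=p(y)-p(0)+O(1).$$

So $p-p(0)$ is a locally bounded quasimorphism of $\mathbb R$, and is at bounded distance from a linear function. Let $\lambda_e$ be the absolute value of the slope. By (R1), two choices of $\mu$ differ by a coarse isometry, so they give the same $\lambda_e$. ∎

The numbers $\lambda_e$ are $G$-invariant. Rescale each $X_c$ that has a rigid neighbor so that the least $\lambda_e$ at $c$ equals $1$. Then $\lambda_e$ is the *relative stretch factor* of [CM]. Indeed, it equals $\ell_v(z)/\min_w\ell_w(z)$, where $w$ runs over the rigid neighbors of $c$ and $z$ is an infinite order element fixing all edges at $c$.

**Corollary 4.3.** *Let $\phi$ be a local map between rigid vertices $v$ and $v'$. For each edge $e=(c,v)$, with image $e'=(c',v')$, there is a similarity $\phi_c\colon X_c\to X'_{c'}$ of ratio $\lambda_e/\lambda_{e'}$ such that $\phi\alpha_e$ is close to $\alpha_{e'}\phi_c$, uniformly in $e$. Moreover, global maps preserve stretch factors.*

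*Proof.* Choose maps $f_e$ with $\phi\alpha_e$ uniformly close to $\alpha_{e'}f_e$. Let $\mu'$ map $X'_{v'}$ to its model. Lemma 4.2, applied to $\mu'$ and to $\mu'\phi$, gives

$$\lambda_{e'}|f_e(x)-f_e(y)|=\lambda_e|x-y|+O(1)$$

uniformly in $e$. So $f_e$ is uniformly close to a similarity of the stated ratio.

For a global map, $(*)$ shows that the similarities on $X_c$ coming from the different rigid neighbors of $c$ are at finite distance from one another. Hence $\lambda_e/\lambda_{\chi e}$ is the same for all of these edges. The least stretch factors at $c$ and at $\chi c$ both equal $1$, so the common ratio is $1$. ∎

## 5 Colored flags

We return to both settings.

**Definition 5.1.** A *matching* is a $G$-invariant coloring of the flags of $T$ together with a $G'$-invariant coloring of the flags of $T'$, such that the following hold whenever a flag $a$ of $T$ and a flag $a'$ of $T'$ have the same color.

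- **(M1)** Their edges have the same initial ornament.
- **(M2)** Some color-preserving local map takes $a$ to $a'$.
- **(M3)** For each color, $a$ and $a'$ have the same number of parallel flags of that color.

By (M2), the opposites of $a$ and $a'$ then have the same color too.

**Lemma 5.2.** *Suppose that two stable pairs agree. Identify their ornaments by $\beta$, and replace $\zeta$ by $\xi\zeta$. Coloring each flag $(e,\varepsilon)$ by the ornament of $e$ and the number $\operatorname{sgn}(e,\varepsilon)$ gives a matching in which some color occurs in both trees.*

*Proof.* Replacing $\zeta$ by $\xi\zeta$ changes neither the admissible maps nor the validity of (S1)–(S3). Admissible maps and the maps in condition (3) preserve colors. In particular, some color occurs in both trees.

Let $e=(c,v)$ and $e'=(c',v')$ have the same ornament. Condition (1) gives (M1). By (1) and (2), the vertices $c$ and $c'$ have the same ornament, and so do $v$ and $v'$. Condition (3) gives a color-preserving local map whose source has the ornament of $v$. By (S1), this source has an edge with the ornament of $e$. Composing on both sides with maps from (S2), we obtain a color-preserving local map that takes $e$ to $e'$. In particular, $e$ is oriented if and only if $e'$ is.

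Now let $a=(e,\varepsilon)$ and $a'=(e',\varepsilon')$ have the same color. If $e$ is oriented, then its two flags have different colors, so our map takes $a$ to $a'$. If not, (S2) lets us precompose with a map reversing $e$ when necessary. This proves (M2).

It remains to count the flags parallel to $a$. If $o$ is an ornament of unoriented edges, then $n(c,o)$ of these flags have color $(o,0)$. If $o$ is an ornament of oriented edges, then

$$\tfrac12\big(n(c,o)\pm\Omega_{c,\varepsilon}(o)\big)$$

of them have color $(o,\pm1)$. By (2), it therefore suffices to show that $\Omega_{c,\varepsilon}=\Omega'_{c',\varepsilon'}$. By (4) and (S3), these functions agree up to an overall sign. If they are not zero, then (S3) shows that both take the value $\operatorname{sgn}(a)\,n(c,\delta(e))\neq0$ at $\delta(e)$. So they are equal. ∎

**Lemma 5.3.** *Let $a$ and $a'$ have the same color in a matching. There are an isomorphism $\chi\colon T\to T'$, bijections from the ends of each $X_c$ to the ends of $X'_{\chi c}$, and local maps $\phi_v$ from each $v$ to $\chi v$, such that the $\phi_v$ act on flags by $\chi$ and these bijections, and $a$ is sent to $a'$.*

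*Proof.* Send $a$ to $a'$, and work outward from the cylinder of $a$ by alternating two steps.

On reaching a cylinder $c$, we have one flag $b$ at $c$ with an image $b'$ of the same color. By (M3), this assignment extends to a color-preserving bijection between the flags parallel to $b$ and those parallel to $b'$. This defines $\chi$ on the edges at $c$, and it defines the bijection of ends.

On reaching a non-elementary vertex $v$, we have an incoming flag with an image of the same color. Let $\phi_v$ be any color-preserving local map with this value, as provided by (M2). It defines $\chi$ on the edges at $v$. It also supplies each further cylinder adjacent to $v$ with a flag and an image of the same color.

The resulting map of trees is bijective on the edges at each vertex, so it is an isomorphism. ∎

We say that *matchings are realized* in a setting if the following holds for any two groups of that setting, equal or not: whenever $a$ and $a'$ have the same color in a matching, some global map takes $a$ to $a'$.

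**Proposition 5.4.** *Suppose that matchings are realized. Then there is a global map from $G$ to $G'$ if and only if their stable pairs agree. In that case $\beta$ and $\xi$ can be chosen so that (3) and (4) hold for all $v,v'$ and all $c,c'$ with corresponding ornaments.*

*Proof.* If the stable pairs agree, then Lemma 5.2 provides a matching, and hence a global map.

For the converse, note that $(\delta,\zeta)$ agrees with itself, with $\beta=\mathrm{id}$ and $\xi=1$. Realizing the matching of Lemma 5.2 shows that edges with the same ornament lie in one $\operatorname{Map}(G)$-orbit, and that each unoriented edge is reversed by an element of $\operatorname{Map}(G)$. By (S1), vertices with the same ornament also lie in one orbit. Since the stable pair is invariant, we obtain an intrinsic description of it:

> The classes of $\delta$ are the $\operatorname{Map}(G)$-orbits of cells. On edges, $\zeta$ is an invariant orientation of exactly those edges that $\operatorname{Map}(G)$ does not reverse.

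The same holds for $G'$. A global map conjugates $\operatorname{Map}(G)$ to $\operatorname{Map}(G')$. It therefore takes orbits to orbits, which defines $\beta$, and it takes oriented edges to oriented edges. Two invariant orientations of one orbit of edges are equal or opposite, which defines $\xi$ on edges. Put $\xi=1$ elsewhere.

The global map now preserves $\delta_0$, carries $\beta\delta$ to $\delta'$, and carries $\xi\zeta$ to $\zeta'$ on edges. Conditions (1)–(4) follow. Composing with elements of $\operatorname{Map}(G')$ gives (3) and (4) for all choices of vertices. ∎

## 6 Classification up to boundary homeomorphism

**Theorem 6.1** (Cashen–Martin). *Let $G$ and $G'$ be one-ended hyperbolic groups with non-trivial JSJ decompositions over two-ended subgroups. Let the initial decorations record the type and the relative boundary homeomorphism type of each vertex. Then $\partial G$ and $\partial G'$ are homeomorphic if and only if the stable pairs agree.*

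*Proof.* Global maps preserve the initial decorations by Theorem 2.1. Lemma 5.3 produces exactly the data required by Lemma 2.3, so matchings are realized. Apply Proposition 5.4. ∎

## 7 Classification up to quasi-isometry

### 7.1 Flexibility of hanging spaces

Let $\Theta$ be the trivalent planar tree whose thickening is the universal cover of a pair of pants. Each boundary component of the thickening follows a geodesic of $\Theta$, which we call a *side*. We give the sides the boundary orientation and take them as the lines of $\Theta$.

A *marking* chooses on every side $M$ an increasing bi-infinite sequence of vertices $m_M(n)$, called *marks*. Consecutive marks must be at distance between $2$ and $D$, for some $D$ independent of $M$.

**Proposition 7.1.** *Suppose that the sides of $\Theta$ are colored with finitely many colors, and that every vertex is within distance $r$ of a side of each color. Let $m$ and $m'$ be markings, and let $M_0$ be a side. Then there are a quasi-isometry $\theta$ of $\Theta$, a color-preserving permutation $M\mapsto M'$ of the sides that fixes $M_0$, and integers $k_M$, such that*

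$$d\big(\theta(m_M(n)),\,m'_{M'}(n+k_M)\big)$$

*is bounded independently of $M$ and $n$.*

*Proof.* Take $r$ to be an integer, and take one $D$ for both markings.

**Rows.** Removing an edge of $\Theta$ leaves two rooted binary trees, called *branches*. The two sides through that edge follow the leftmost and rightmost rays of a branch, and we call them its *left* and *right sides*. We draw branches so that the left side runs away from the root and the right side runs toward it.

A *row* is a finite sequence of disjoint branches in which the right side of each is the left side of the next. These shared sides are its *joints*. Its *outer rays* are the leftmost ray of the first branch and the rightmost ray of the last. To *split* a branch is to delete its root, which replaces it by two branches and creates one joint.

Put $N=2r+4$. Any branch can be split into a row of at most $N$ branches that has a joint of a prescribed color. To see this, go left and then right from the root, and take $r$ more steps. The vertex reached is more than $r$ away from the left and right sides. So some side of the prescribed color lies inside the branch and has its lowest vertex at depth at most $2r+2$. Deleting the path from the root to that vertex makes this side a joint. We call this *exposing* the color.

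**The move.** Let $(\mathcal R,\mathcal R')$ be a pair of rows, each with at most $2N$ branches. We use the marks $m$ in $\mathcal R$ and the marks $m'$ in $\mathcal R'$.

- **(a)** In each row, split every branch once. Continue splitting the first branch until a mark has been deleted from the left outer ray during this move. Do the same with the last branch and the right outer ray. *Select* all joints now present. Their colors spell a word $w$ in $\mathcal R$ and a word $w'$ in $\mathcal R'$.
- **(b)** Split the last branch of $\mathcal R$ once, and split its left half into $|w'|$ branches. In the $i$-th of these, expose the $i$-th color of $w'$ and select that joint. Symmetrically, split the first branch of $\mathcal R'$ once, and use its right half to select joints spelling $w$.
- **(c)** The selected joints of both rows now spell $ww'$. Pair them in order, cut the rows along them, and pair the resulting rows in order. These pairs are the *children* of $(\mathcal R,\mathcal R')$.

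Every new row has at most $2N$ branches, since it is made from parts of at most two exposures and at most one other branch. So the move can be repeated. It has three further properties.

- **(i)** It deletes every root, and it deletes at most $K$ vertices from each row, where $K$ depends only on $N$ and $D$. Indeed, (a) makes at most $2N+2D$ splits and produces words of length at most $4N+2D$.
- **(ii)** Every new row lies within a single branch of the old row, because all old joints were selected.
- **(iii)** It deletes exactly one mark from each outer ray. Indeed, (a) stops at a mark, (b) deletes at most one more vertex of that ray, and marks are not adjacent.

**The quasi-isometry.** Remove an edge of $M_0$. The two resulting branches form a row with one joint, and both of its outer rays lie on $M_0$. Begin with two copies of this row and repeat the move indefinitely. The pairs of rows that occur are the nodes of a rooted tree $\mathcal T$. Let $S_u$ and $S'_u$ be the sets of vertices deleted from the two rows at the node $u$.

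By (i), the sets $S_u$ are non-empty and partition the vertices of $\Theta$. Also by (i), adjacent vertices are deleted at equal or adjacent nodes. Conversely, the set belonging to the initial node has diameter at most $K$. If $u$ has parent $\bar u$, then by (ii) every vertex of $S_u$ is joined to one fixed vertex of $S_{\bar u}$ by a path in $S_u\cup S_{\bar u}$. Such a path has length at most $2K$.

Thus the map $\Theta\to\mathcal T$ that collapses each $S_u$ to $u$ is a quasi-isometry. The same is true of the sets $S'_u$. Hence any map $\theta$ that sends each $S_u$ into $S'_u$ is a quasi-isometry.

**The sides.** Each side other than $M_0$ becomes a joint exactly once. It is either the initial joint, or it becomes a joint when its lowest vertex is deleted. It is then selected in the same move or in the next. So the pairing of selected joints, together with $M_0\mapsto M_0$, is a color-preserving permutation of the sides.

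Suppose that $M$ and $M'$ are paired at the node $u_0$; for $M_0$, take $u_0$ to be the initial node. They carry the left outer rays along a descending path of nodes $u_1,u_2,\dots$ issuing from $u_0$. They carry the right outer rays along another such path $u_{-1},u_{-2},\dots$.

By (iii), the moves along the first path delete successive marks of $M$ in increasing order, one at each node. The moves along the second do so in decreasing order. The remaining vertices of $M$ were deleted at $u_0$ or at its parent, so there are at most $2K$ of them. Consequently there is an integer $j$ such that $m_M(n+j)$ is uniformly close to $S_{u_n}$ for all $n\in\mathbb Z$. Likewise, there is $j'$ such that $m'_{M'}(n+j')$ is uniformly close to $S'_{u_n}$. Take $k_M=j'-j$. ∎

### 7.2 Straight maps

We now work in the quasi-isometry setting. The initial decoration records the type and the relative quasi-isometry type of each vertex, and the stretch factor of each edge that has a rigid endpoint. Global maps preserve it, by Theorem 2.1 and Corollary 4.3. Fix a matching.

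A local map $\phi$ from $v$ to $v'$ is *$C$-straight* if it is a $C$-quasi-isometry with the following property. For every edge $e=(c,v)$, with image $e'=(c',v')$, there is an **isometry** $\phi_c\colon X_c\to X'_{c'}$ such that $\phi\alpha_e$ is within distance $C$ of $\alpha_{e'}\phi_c$. It is *straight* if it is $C$-straight for some $C$.

**Lemma 7.2.** *If $a$ and $a'$ have the same color, then some straight color-preserving local map takes $a$ to $a'$.*

*Proof.* Let $\psi\colon X_v\to X'_{v'}$ be given by (M2). If $v$ is rigid, then $\psi$ preserves stretch factors by (M1), so it is straight by Corollary 4.3.

Suppose that $v$ is hanging. Choose a relative quasi-isometry $\mu\colon X_v\to\Theta$, and put $\mu'=\mu\psi^{-1}$. Through $\mu$, each oriented side corresponds to a flag at $v$, and we give the side the color of that flag. Using $\mu'$ gives the same coloring.

A relative quasi-isometry of $\Theta$ either preserves the orientations of all sides or reverses them all. Indeed, it induces a homeomorphism of the circle obtained from $\partial\Theta$ by identifying the two ends of each side, and the two ends of a side are approached from opposite directions in this circle. So a subgroup of index at most two in $G_v$ preserves the coloring of the sides. This subgroup acts coboundedly, so every color that occurs does so uniformly close to every vertex of $\Theta$.

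Let the side $M$ correspond to the edge $e=(c,v)$, and identify $X_c$ isometrically with $\mathbb R$ in the direction of $M$. After projection to $M$, the maps $\mu\alpha_e$ are uniform quasi-isometries $\mathbb R\to M$. For a large constant $\Lambda$, the vertices $m_M(n)$ of $M$ nearest to $\mu\alpha_e(n\Lambda)$ therefore form a marking. Define $m'$ from $\mu'$ in the same way, with the same $\Lambda$.

Apply Proposition 7.1, with $M_0$ the side that corresponds to the edge of $a$, and put $\phi=\mu'^{-1}\theta\mu$. Along each line, $\phi$ is uniformly close to the translation by $k_M\Lambda$ in our coordinates, so $\phi$ is straight. It preserves the colors of the flags that point along the sides, and hence also those of their opposites. Since $\theta$ fixes $M_0$ and its orientation, we have $\phi(a)=\psi(a)=a'$. ∎

**Lemma 7.3.** *There is a constant $C$ with the following property. Let $a$ and $a'$ be flags of the same color, at cylinders $c$ and $c'$. Let $f\colon X_c\to X'_{c'}$ be an isometry that takes the end of $a$ to the end of $a'$. Then some $C$-straight color-preserving local map $\phi$ takes $a$ to $a'$ and has $\phi_c=f$.*

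*Proof.* The pairs $(a,a')$ fall into finitely many $(G\times G')$-orbits. Apply Lemma 7.2 once for each orbit, and translate. This gives maps $\phi$ that are straight with a common constant.

The isometries $\phi_c$ and $f$ differ by a translation. The stabilizer of the edge of $a$ contains a translation of $X_c$ of uniformly bounded, non-zero length, and this element fixes $a$ and preserves colors. Precomposing $\phi$ with a suitable power of it makes $\phi_c$ uniformly close to $f$. We may then replace $\phi_c$ by $f$, at the cost of a uniform increase in the constant. ∎

### 7.3 The classification

**Theorem 7.4** (Cashen–Martin). *Let $G$ and $G'$ be finitely presented one-ended groups with non-trivial JSJ decompositions over two-ended subgroups and with two-ended cylinder stabilizers. Suppose that every non-elementary vertex is hanging or relatively quasi-isometrically rigid. Let the initial decorations record vertex types, relative quasi-isometry types and relative stretch factors, computed from the same rigid models. Then $G$ and $G'$ are quasi-isometric if and only if the stable pairs agree.*

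*Proof.* By Proposition 5.4, it suffices to realize matchings. Let $a$ and $a'$ have the same color. Choose an isometry between their cylinder spaces that takes the end of $a$ to the end of $a'$, and run the construction of Lemma 5.3.

On reaching a non-elementary vertex $v$ from a cylinder $c$, we already have an isometry $\phi_c$. Use Lemma 7.3, with $f=\phi_c$, to choose $\phi_v$. Straightness of $\phi_v$ supplies isometries on the other cylinder spaces adjacent to $v$, so the construction continues.

All the resulting maps $\phi_t$ are $C$-quasi-isometries and satisfy $(*)$, for a single constant $C$. By Lemma 2.2 they define a quasi-isometry $X\to X'$, and it takes $a$ to $a'$. ∎

**Remark 7.5.** The proofs also give a criterion that involves no refinements and no choices of orientation. In either setting, a global map from $G$ to $G'$ exists if and only if there is a matching in which some color occurs in both trees.
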